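\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cZ{\mathcal Z}
\def\e{{\mathbf{e}}}
\def\eps{\varepsilon}
\def\fl#1{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Character sums with $x^x$]{On Character Sums and Equidistribution for the Map $x\mapsto x^x$ Modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for every prime $p$ and every multiplicative character $\chi$ modulo $p$, of order $d$, the sum of $\chi(x^x)$ over $1\le x\le p-1$ equals $(p-1)/d+O(p^{11/12+o(1)})$. The exponent improves to $9/10$ when $d\ge p^{1/2}$. We deduce from a twisted form of this bound that $x$ and the discrete logarithms of $x$ and $x^x$ are jointly equidistributed, with a power saving. We also obtain a power saving for the maps $x\mapsto x^{f(x)}$, where $f$ is any nonconstant polynomial, and for exponential sums with $ng^n$. The main tool is an incidence bound over the dual numbers, proved by the polynomial method.
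\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $p$ be a prime, and let
$$
\psi_p:\ x\mapsto x^x \pmod p,\qquad 1\le x\le p-1,
$$
be the self-power map. It occurs in the verification equations of several variants of the ElGamal signature scheme~\cite[Notes~11.70 and~11.71]{MOV}. The conjectures of Holden and Moree~\cite{HM}, and the heuristics of Kurlberg, Luca and Shparlinski~\cite{KLS}, rest on one principle: $\psi_p$ maps every subgroup of $\F_p^*$ into itself, and otherwise its values should be distributed at random.

Little of this has been proved. Crocker~\cite{Cro} showed that $\psi_p$ takes at least $\lfloor\sqrt{(p-1)/2}\rfloor$ values. Balog, Broughan and Shparlinski~\cite{BBS} bounded the size of its fibres, and Cilleruelo and Garaev~\cite{CG} showed that $\psi_p(x)=\psi_p(y)$ has at most $p^{23/12+o(1)}$ solutions. By~\cite{KLS}, the map has a fixed point other than $1$ for almost all $p$; the bound for the exceptional set was improved by Felix and Kurlberg~\cite{FK}.

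None of these results gives the distribution of the values of $\psi_p$ in the cyclic group $\F_p^*$. That is governed by the sums
$$
S(\chi)=\sum_{x=1}^{p-1}\chi(x^x).
$$
The difficulty is that the base of $x^x$ is read modulo $p$ and the exponent modulo $p-1$. The sequence therefore has period $p(p-1)$, and the length of the sum is only the square root of the period. As far as we know, no bound $S(\chi)=o(p)$ has been available for characters of order $p-1$.

Here we evaluate $S(\chi)$ with a power saving, for all primes and all characters. In Section~\ref{sec:ext} we extend the method to the maps $x\mapsto x^{f(x)}$, whose fixed points are studied in~\cite{KLS}.

\subsection{Notation}

Both $A\ll B$ and $A=O(B)$ mean that $|A|\le CB$ for a constant $C$, which is absolute unless we say otherwise. All our bounds are trivial for bounded $p$, so we take $p$ to be large.

We put $\e(t)=\exp(2\pi it)$ and $\e_p(t)=\e(t/p)$, and write $\|t\|$ for the distance from $t$ to the nearest integer. An interval is always a set of consecutive integers. The letters $\chi$ and $\lambda$ denote multiplicative characters modulo $p$, possibly principal. For $x\in\Z$, we interpret $\chi(x^x)$ as $\chi(x)^x$ if $p\nmid x$ and as $0$ otherwise. Given a primitive root $g$, we define $\ind x\in[0,p-2]$ by $g^{\ind x}\equiv x\pmod p$.

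\subsection{Heuristics and characters of small order}

In the coordinate $y=\ind x$, the map $\psi_p$ takes the form $y\mapsto\alpha_yy\pmod{p-1}$. The model of~\cite[Section~4.1]{KLS} treats the multipliers $\alpha_y$ as random residues. If $\chi$ has order $d$, this model gives $S(\chi)$ the expected value $(p-1)/d$, with fluctuations of size about $p^{1/2}$.

For small $d$ the prediction is easy to confirm. The multiples of $d$ contribute $(p-1)/d$. On any other class $x\equiv j\pmod d$ we have $\chi(x^x)=\chi^j(x)$ with $\chi^j$ nonprincipal. Hence the P\'olya--Vinogradov inequality gives
\begin{equation}
\label{eq:PV}
S(\chi)=\frac{p-1}{d}+O\left(dp^{1/2}\log p\right).
\end{equation}
For $d\le p^{1-\eta}$ one can still obtain a saving, depending on $\eta$, by applying the bound of Bourgain, Glibichuk and Konyagin~\cite{BGK} to the cosets of the kernel of $\chi$. However, this range contains at most $p^{1-\eta+o(1)}$ characters. For a typical character the kernel has $p^{o(1)}$ elements, and it may be trivial.

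\subsection{Main results}

\begin{theorem}
\label{thm:main}
Let $\chi$ have order $d$. For every character $\lambda$, every real $\alpha$ and every interval $J$ of at most $p$ integers,
$$
\sum_{x\in J}\chi(x^x)\lambda(x)\e(\alpha x)\ll\left(pd^{-1/5}+p^{9/10}\right)(\log p)^2.
$$
\end{theorem}

Using~\eqref{eq:PV} for $d\le p^{5/12}$ and Theorem~\ref{thm:main} for larger $d$, we obtain the predicted main term in all cases.

\begin{cor}
\label{cor:asymp}
For every prime $p$ and every character $\chi$ of order $d$,
$$
\sum_{x=1}^{p-1}\chi(x^x)=\frac{p-1}{d}+O\left(p^{11/12}(\log p)^2\right).
$$
\end{cor}

The characters of nearly maximal order are the ones which control the distribution of $\ind(x^x)\equiv x\ind x\pmod{p-1}$ in intervals.

\begin{cor}
\label{cor:ud}
For every primitive root $g$ and all intervals $I\subseteq[1,p-1]$ and $J,K\subseteq[0,p-2]$, the number of $x\in I$ with $\ind x\in J$ and $\ind(x^x)\in K$ is
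$$
\frac{\#I\,\#J\,\#K}{p^2}+O\left(p^{9/10}(\log p)^5\right).
$$
\end{cor}

The proof of Theorem~\ref{thm:main} also applies to $ng^n$, another sequence of period $p(p-1)$. It shows in particular that the residues $ng^n\bmod p$, $1\le n\le p-1$, are uniformly distributed.

\begin{theorem}
\label{thm:cullen}
Let $g$ be a primitive root modulo $p$, and let $a,b\in\Z$ with $p\nmid a$. For every interval $I$ of at most $p-1$ integers,
$$
\sum_{n\in I}\e_p\left((an+b)g^n\right)\ll p^{9/10}\log p.
$$
\end{theorem}

Finally, Theorem~\ref{thm:poly} gives a power saving for $\chi(x^{f(x)})$ for every nonconstant $f\in\Z[X]$, with an exponent depending only on $\deg f$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cullen}}

\subsection{The strategy}

Write $\chi(x)=\e(n/d)$ with $0\le n<d$, and put $h=(p-1)/d$. Since $1/d=h/p+1/(dp)$, we have
\begin{equation}
\label{eq:recip}
\chi(x^x)=\e_p(hxn)\,\e\left(\frac xp\cdot\frac nd\right).
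\end{equation}
The last factor varies slowly and is easily removed. What remains involves only the modulus $p$. Moreover, $xn$ is the coefficient of $\eps$ in $x(1+n\eps)$, and if $\eps^2=0$ these expressions form a set $\Gamma$ which is nearly closed under multiplication. We thus arrive at an additive character sum over an approximate multiplicative group of size $p-1$, in a ring with $p^2$ elements.

Heilbronn's exponential sum has the same shape, with the ring $\Z/p^2\Z$. It was estimated by Heath-Brown~\cite{HB} and by Heath-Brown and Konyagin~\cite{HBK} using Stepanov's method, which relies on the equation defining the group. We have no comparable equation for $\Gamma$. Instead we show, by an incidence bound, that $\Gamma$ grows under subtraction. One large sum then produces more large sums than Parseval's identity allows. This way of passing from growth to cancellation is familiar from~\cite{BGK}, and from Bourgain's work~\cite{Bou} on general finite rings.

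The proof of the incidence bound starts from an idea of Lewko~\cite{Lew} and of Miao and Xie~\cite{MX}; see also Yu~\cite{Yu}. In their proofs of the Szemer\'edi--Trotter theorem in positive characteristic, the auxiliary polynomial has the slope as an extra variable, and its Taylor coefficients at a point have small degree in that variable. Their theorem itself does not help here, since our points reduce modulo $\eps$ to almost all of $\F_p^2$. We use two slope variables, and finish by specializing to nilpotent slopes.

\subsection{Some preliminaries on dual numbers}

Let $R=\F_p[\eps]/(\eps^2)$. We write $z\in R$ as $z_0+z_1\eps$ and identify it with $(z_0,z_1)\in\F_p^2$. The group of units $R^*$ consists of the $z$ with $z_0\ne0$.

Fix $\chi$ of order $d$, and put
$$
D=\min\{d,p^{1/2}\},\qquad
\cG=\{(x,n)\in\F_p^*\times\Z~:~\chi(x)=\e(n/d)\}.
$$
Then $\cG$ is a subgroup of $\F_p^*\times\Z$, and $\rho(x,n)=x(1+n\eps)$ defines a homomorphism $\rho:\cG\to R^*$. For an interval $I$, let $\cG(I)$ be the set of $(x,n)\in\cG$ with $n\in I$. It has $\#I\,(p-1)/d$ elements. If $\#I\le d$, these have distinct first coordinates, so $\rho$ is injective on $\cG(I)$. In particular,
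$$
\Gamma=\rho\bigl(\cG([0,d))\bigr)
$$
has exactly one element $z$ with each prescribed $z_0\in\F_p^*$. Since $1\in\Gamma$, the element $u-1$ is a unit for every $u\in\Gamma\setminus\{1\}$.

\subsection{Points of $\Gamma$ on curves}

We first show that a dense subset of $\Gamma$ does not lie on a curve of small degree. We compare the curve with its translates, as in the usual Sidon set argument for the discrete logarithm; see~\cite{Cil}.

\begin{lemma}
\label{lem:zeros}
Let $1\le T\le E<p$. A nonzero polynomial $P\in\F_p[S_0,S_1]$ of total degree at most $E$, and of degree at most $T$ in $S_1$, has at most
$$
3(pET)^{1/2}+pT/d
$$
zeros in $\Gamma$.
\end{lemma}

\begin{proof}
We count the zeros in $\cG([0,d))$ of the nonzero polynomial $P(X,XV)$, which has degree at most $E$ in $X$ and at most $T$ in $V$. Let $Q$ be one of its irreducible factors over $\overline{\F}_p$, of degrees $E_Q$ in $X$ and $T_Q$ in $V$. Let $\cZ$ be the set of zeros of $Q$ in $\cG([0,d))$.

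If $T_Q=0$, then $\#\cZ\le1=E_Q$. If $E_Q=0$, then $T_Q=1$, so $n$ is determined and $\#\cZ\le p/d$.

Now let $E_Q,T_Q\ge1$. Every ordered pair of elements of $\cZ$ has the form $(x,n)$, $(ux,n+m)$, where $(u,m)$ is one of the fewer than $2p$ elements of $\cG((-d,d))$. By irreducibility, $Q(X,n)$ is not the zero polynomial for any $n$. So there are at most $E_Q\#\cZ$ pairs with $m=0$.

Suppose that $m\ne0$, so that $p\nmid m$. We claim that $Q(uX,V+m)$ is not a scalar multiple of $Q(X,V)$. Otherwise, iterating $p-1$ times shows that $Q(X,V-m)$ is also a scalar multiple of $Q(X,V)$. The coefficient of $V^{T_Q}$ shows that this scalar is $1$. The coefficient of $V^{T_Q-1}$ then gives $p\mid mT_Q$, which is false.

By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, the polynomials $Q(X,V)$ and $Q(uX,V+m)$ therefore have at most $2E_QT_Q$ common zeros. Hence
$$
(\#\cZ)^2\le E_Q\#\cZ+4pE_QT_Q,
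$$
and so $\#\cZ\le E_Q+2(pE_QT_Q)^{1/2}$. Summing over $Q$ with the Cauchy inequality gives at most $E+2(pET)^{1/2}+pT/d$ zeros. Finally, $E\le(pET)^{1/2}$.
\end{proof}

\subsection{An incidence bound}

We regard a pair $(a,b)\in R^*\times R$ as the line $y=ax+b$ in $R^2$, of slope $a$.

\begin{lemma}
\label{lem:inc}
Let $1\le T\le E<p$ be integers and let $\cL\subseteq R^*\times R$. Suppose that for all $x,y\in\Gamma$, no nonzero polynomial in $\F_p[S_0,S_1]$ of total degree at most $4E$, and of degree at most $2T$ in $S_1$, vanishes on the whole set
\begin{equation}
\label{eq:slopes}
\{a\in R^*~:~(a,y-ax)\in\cL\}.
\end{equation}
Then $\#\cL\ge(p-1)T^2E/3$.
\end{lemma}

\begin{proof}
Assume that $\#\cL<(p-1)T^2E/3$. Consider the polynomials $F\in\F_p[X,Y,Z,S_0,S_1]$ with
$$
\deg_XF,\ \deg_YF<p-1,\qquad \deg_ZF,\ \deg_{S_1}F<T,\qquad \deg_{S_0}F<E.
$$
They form a space of dimension $(p-1)^2T^2E$. For each $(a,b)\in\cL$ we impose the identity
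\begin{equation}
\label{eq:vanish}
F(t,\,a_0t+b_0,\,a_1t+b_1,\,a_0,\,a_1)=0\qquad\text{in }\F_p[t].
\end{equation}
The left side has degree at most $2(p-2)+T-1$, so this is a system of at most $3(p-1)$ linear conditions. Hence some $F\ne0$ satisfies all the identities~\eqref{eq:vanish}. Since always $a_0\ne0$, we may divide $F$ by the largest power of $S_0$ dividing it. Thus we can assume that
$$
F_0(X,Y,Z,S_1)=F(X,Y,Z,0,S_1)\ne0.
$$

Fix $x,y\in\Gamma$ and expand
$$
F(x_0+t,\ y_0+S_0t,\ y_1-S_0x_1+S_1t,\ S_0,\ S_1)=\sum_{i\ge0}c_i(S_0,S_1)t^i.
$$
If $b=y-ax$, then $b_0=y_0-a_0x_0$ and $b_1=y_1-a_0x_1-a_1x_0$. So, replacing $t$ by $x_0+t$ in~\eqref{eq:vanish}, we see that every $c_i$ vanishes on the set~\eqref{eq:slopes}.

The last four arguments of $F$ contribute at most $i$, $T-1$, $E-1$ and $T-1$, respectively, to the total degree of $c_i$. Only the third and fifth arguments involve $S_1$. Therefore, for $i<T$, the polynomial $c_i$ has total degree at most $4E$ and degree at most $2T$ in $S_1$. By hypothesis it is zero. Setting $S_0=0$ removes $x_1$ and gives
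\begin{equation}
\label{eq:nilp}
F_0(x_0+t,\,y_0,\,y_1+S_1t,\,S_1)\equiv0\pmod{t^T}.
\end{equation}

Now keep $y$ fixed and vary $x$. Then $x_0$ takes $p-1$ values, while the left side of~\eqref{eq:nilp} has degree less than $p-1$ in $x_0$. So~\eqref{eq:nilp} holds with an indeterminate $X$ in place of $x_0$. Substituting $X-t$ for $X$, we get
$$
F_0(X,\,y_0,\,y_1+S_1t,\,S_1)\equiv0\pmod{t^T}.
$$
This polynomial has degree less than $T$ in $t$, so it vanishes. As $X$, $y_1+S_1t$ and $S_1$ are algebraically independent, it follows that $F_0(X,y_0,Z,S_1)=0$. This holds for $p-1$ values of $y_0$, and $\deg_YF_0<p-1$. Hence $F_0=0$, a contradiction.
\end{proof}

\subsection{Growth under subtraction}

\begin{lemma}
\label{lem:growth}
For every $\cU\subseteq\Gamma\setminus\{1\}$, the set
$\cW=\{(u-1)y~:~u\in\cU,\ y\in\Gamma\}$
satisfies
$$
\#\cW\gg D(\#\cU)^3p^{-2}.
$$
\end{lemma}

\begin{proof}
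Write $\#\cU=\sigma p$, where we may assume that $0<\sigma<1$. We must show that $\#\cW\gg\sigma^3pD$. If $\sigma D<20$, this follows from $\#\cW\ge\#\Gamma=p-1$. Otherwise put
$$
T=\fl{\frac{\sigma D}{20}},\qquad E=\fl{\frac{\sigma^2p}{400\,T}}.
$$
Since $D^2\le p$, we have $1\le T\le E\le p/400$. Let
$$
\cL=\{(uy/x,\,(1-u)y)~:~u\in\cU,\ x,y\in\Gamma\}.
$$
All the slopes lie in $\rho(\cG((-d,2d)))$, so $\#\cL\le3(p-1)\#\cW$.

Let $x,y\in\Gamma$ and $c=y/x$. The set~\eqref{eq:slopes} contains $c\,\cU$. Suppose that a nonzero polynomial $P$ with the degree bounds of Lemma~\ref{lem:inc} vanishes on $c\,\cU$. Then $P(c_0S_0,c_1S_0+c_0S_1)$ is nonzero, obeys the same bounds and vanishes on $\cU$. Lemma~\ref{lem:zeros} gives
$$
\sigma p\le3(8pET)^{1/2}+\frac{2pT}{d}\le\left(\frac{3\sqrt8}{20}+\frac1{10}\right)\sigma p,
$$
which is impossible. So Lemma~\ref{lem:inc} applies, and $\#\cW\ge T^2E/9\gg\sigma^3pD$.
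\end{proof}

\subsection{Exponential sums over $\Gamma$}

For $z\in R$ and an interval $I$, put
$$
A(z;I,\lambda)=\sum_{(x,n)\in\cG(I)}\lambda(x)\,\e_p\bigl(x(z_0n+z_1)\bigr).
$$
We omit $\lambda$ when it is principal. The argument of $\e_p$ is the coefficient of $\eps$ in $z\rho(x,n)$. Consequently,
\begin{equation}
\label{eq:shift}
A(z\rho(y,m);I-m)=A(z;I)\qquad\text{for all }(y,m)\in\cG.
\end{equation}
Let $A^*(z)$ be the maximum of $|A(z;I)|$ over the intervals $I\subseteq(-d,d)$.

\begin{lemma}
\label{lem:mean}
We have $\sum_{z\in R}A^*(z)^2\ll p^3(\log p)^2$.
\end{lemma}

\begin{proof}
If $\#I\le d$, then $\rho$ is injective on $\cG(I)$, and orthogonality gives $\sum_z|A(z;I)|^2=p^2\#\cG(I)$. Bisect each of $(-d,0)$ and $[0,d)$ repeatedly. Each integer lies in $O(\log p)$ of the resulting blocks $B$, and each interval in $(-d,d)$ is a disjoint union of $O(\log p)$ blocks. Thus $A^*(z)^2\ll\log p\sum_B|A(z;B)|^2$, while $\sum_B\#\cG(B)\ll p\log p$. It remains to sum over $z$.
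\end{proof}

\begin{lemma}
\label{lem:sum}
For all $\xi\in R^*$, all intervals $I\subseteq[0,d)$ and all $\lambda$,
$$
A(\xi;I,\lambda)\ll pD^{-1/5}\log p.
$$
\end{lemma}

\begin{proof}
Choose $\xi$, $I$ and $\lambda$ so that $M=|A(\xi;I,\lambda)|$ is as large as possible. We may assume that $M\ge p^{3/4}$. Expand $M^2$ and group the pairs of elements of $\cG(I)$ by their quotient $(v,m)$. This gives
$$
M^2=\sum_{(v,m)\in\cG((-d,d))}\lambda(v)\,A\bigl(\xi(\rho(v,m)-1);\,I\cap(I-m)\bigr).
$$
Mutually inverse quotients give complex conjugate terms. Hence
$$
M^2\le2\sum_{u\in\Gamma}|A(\xi(u-1);I_u)|
$$
with certain intervals $I_u\subseteq[0,d)$.

The term $u=1$ and the terms smaller than $1$ contribute $O(p)$. For $u\ne1$ the element $\xi(u-1)$ is a unit, so the corresponding term is at most $M$, by maximality. A dyadic decomposition therefore yields $\Delta\in[1,M]$ and $\cU\subseteq\Gamma\setminus\{1\}$ such that
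$$
|A(\xi(u-1);I_u)|\ge\Delta\quad(u\in\cU),\qquad \Delta\,\#\cU\gg\frac{M^2}{\log p}.
$$

Let $\cW$ be as in Lemma~\ref{lem:growth}. For $0\le m<d$ we have $I_u-m\subseteq(-d,d)$, so~\eqref{eq:shift} shows that $A^*(\xi w)\ge\Delta$ for every $w\in\cW$. By Lemmas~\ref{lem:mean} and~\ref{lem:growth},
$$
p^3(\log p)^2\gg\Delta^2\#\cW\gg\frac{D(\Delta\,\#\cU)^3}{p^2\Delta}\gg\frac{DM^5}{p^2(\log p)^3}.
$$
This is the required bound.
\end{proof}

\subsection{Concluding the proof}

For Theorem~\ref{thm:cullen}, define $\chi$ by $\chi(g)=\e(1/(p-1))$. Then $d=p-1$ and $\cG=\{(g^n,n):n\in\Z\}$. Translating $I$ changes $a$ and $b$ but preserves the condition $p\nmid a$, so we may assume that $I\subseteq[0,d)$. The sum is then $A(a+b\eps;I)$, and Lemma~\ref{lem:sum} applies.

We turn to Theorem~\ref{thm:main}. For $1\le x\le p-1$ and $k\in\Z$ we have
$$
\chi(x+kp)^{x+kp}=\chi(x)^x\chi^k(x).
$$
After splitting $J$ into at most two parts and changing $\lambda$, we may therefore assume that $J\subseteq[1,p-1]$. By~\eqref{eq:recip}, the sum in the theorem equals
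$$
\sum_{k\ge0}\frac{(2\pi i)^k}{k!}\sum_{\substack{(x,n)\in\cG([0,d))\\ x\in J}}
\left(\frac xp\right)^k\left(\frac nd\right)^k\lambda(x)\e(\alpha x)\e_p(hxn).
$$
A monotonic function with values in $[0,1]$ is an average of indicator functions of intervals. Applying this to $(x/p)^k$ and $(n/d)^k$, we see that it suffices to bound
\begin{equation}
\label{eq:boxes}
\sum_{\substack{(x,n)\in\cG(I)\\ x\in J'}}\lambda(x)\e(\alpha x)\e_p(hxn)
\end{equation}
uniformly in the intervals $I\subseteq[0,d)$ and $J'\subseteq J$.

On $[0,p-1]$, write the function equal to $\e(\alpha x)$ on $J'$ and to $0$ elsewhere as $\sum_{b\in\F_p}c_b\e_p(bx)$. Then $|c_b|\le\min\{1,(2p\|\alpha-b/p\|)^{-1}\}$, so $\sum_b|c_b|\ll\log p$. Since $p\nmid h$, Lemma~\ref{lem:sum} shows that~\eqref{eq:boxes} is
$$
\sum_{b\in\F_p}c_bA(h+b\eps;I,\lambda)\ll pD^{-1/5}(\log p)^2.
$$
This proves Theorem~\ref{thm:main}. \qed

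\section{Remarks on the Distribution of the Map $\psi_p$}

\subsection{Proof of Corollary~\ref{cor:ud}}
\label{sec:ud}

Let $\chi_g(x)=\e(\ind x/(p-1))$. We apply the Erd\H os--Tur\'an--Koksma inequality to the points
$$
\left(\frac xp,\ \frac{\ind x}{p-1},\ \frac{\ind(x^x)}{p-1}\right),\qquad1\le x\le p-1.
$$
With $H=\fl{p^{1/10}}$, it bounds the error in Corollary~\ref{cor:ud} by a constant times
$$
\frac pH+\sum_{\substack{|k_1|,|k_2|,|k_3|\le H\\ (k_1,k_2,k_3)\ne0}}\ \prod_{i=1}^3\frac1{1+|k_i|}
\left|\sum_{x=1}^{p-1}\e_p(k_1x)\chi_g^{k_2}(x)\chi_g^{k_3}(x^x)\right|.
$$
If $k_3=0$, the inner sum is a Gauss sum, of modulus at most $p^{1/2}$. If $k_3\ne0$, then $\chi_g^{k_3}$ has order at least $(p-1)/H\ge p^{1/2}$, and by Theorem~\ref{thm:main} the inner sum is $O(p^{9/10}(\log p)^2)$. The weights add up to $O((\log p)^3)$, which completes the proof. \qed

\subsection{Geometric progressions and signatures}

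By Corollary~\ref{cor:ud}, there is an absolute constant $C$ such that every geometric progression in $\F_p^*$ of length at least $Cp^{9/10}(\log p)^5$, whose ratio is a primitive root, contains a value of $\psi_p$.

One of the signature schemes in~\cite[Note~11.70]{MOV} has secret key $a$, and signs a message with hash value $\mu$ by choosing a random $k$ and computing
$$
r=g^k\bmod p,\qquad s=(a\mu+kr)\bmod(p-1).
$$
Here $s\equiv a\mu+\ind(r^r)\pmod{p-1}$. So, as $k$ runs through the residues modulo $p-1$, the pairs $(r/p,s/(p-1))$ have discrepancy at most $p^{-1/10+o(1)}$. This holds for each individual key and message. For uniformity of distribution in the original ElGamal scheme, whose signing equation is different, see Shparlinski~\cite{Shp}.

\section{Comments and Extensions}
\label{sec:ext}

The identity~\eqref{eq:recip} is useful only for linear exponents, since otherwise the correcting factor oscillates rapidly. Nevertheless, exponents of higher degree can be reduced to Theorem~\ref{thm:main}.

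\begin{theorem}
\label{thm:poly}
For each $r\ge1$ there is $\delta>0$ with the following property. Let $f\in\Z[X]$ have degree $r$ and leading coefficient $c$, and let $d$ be the order of $\chi^c$. Then, for every character $\lambda$ and every real $\alpha$,
$$
\sum_{x=1}^{p-1}\chi(x)^{f(x)}\lambda(x)\e(\alpha x)\ll pd^{-\delta}\log p,
$$
where the implied constant depends only on $r$.
\end{theorem}

We need Weyl's inequality in the following form; see~\cite[Proposition~4.3]{GT}.

\begin{lemma}
\label{lem:weyl}
Let $P$ be a real polynomial of degree at most $r$, with coefficient $\beta$ at $X^r$, and let $0<\kappa\le1$. If $|\sum_{n=1}^H\e(P(n))|\ge\kappa H$, then there is a positive integer $q\le(2/\kappa)^C$ with $\|q\beta\|\le(2/\kappa)^CH^{-r}$. Here $C$ depends only on $r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Denote the summand by $F(x)$ and the modulus of the sum by $\eta p$. We may assume that $0<\eta<1$. Implied constants may now depend on $r$. We write $A\lesssim B$, or $B\gtrsim A$, if $A\le(2/\eta)^CB$ for some $C$ depending only on $r$.

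\smallskip
\noindent\emph{Step 1: polynomial phases on lattices.}
Put $m=r+2$. For $z=(z_0,\ldots,z_{r+1})\in\Z^m$ and $\omega\in\{0,1\}^{r+1}$, let
$$
|z|=\max_i|z_i|,\qquad \ell_\omega(z)=z_0+\sum_{i=1}^{r+1}\omega_iz_i,\qquad s_\omega=(-1)^{\omega_1+\cdots+\omega_{r+1}}.
$$
Let $\cC$ be the set of $z\in\Z^m$ with $1\le\ell_\omega(z)\le p-1$ for all $\omega$. Differencing $r+1$ times with the Cauchy inequality, as for the uniformity norms of Gowers~\cite{Gow}, we obtain
\begin{equation}
\label{eq:cubes}
\sum_{z\in\cC}\prod_\omega F(\ell_\omega(z))^{s_\omega}\gtrsim p^m.
\end{equation}

Let $\cV$ be the set of the $p^{m-1}$ vectors $v\in\F_p^m$ with $v_0=1$. For $v\in\cV$ put
$$
\Lambda_v=\{z\in\Z^m~:~z\equiv z_0v\pmod p\},\qquad\cC_v=\cC\cap\Lambda_v.
$$
The lattice $\Lambda_v$ contains $p\Z^m$ and has index $p^{m-1}$ in $\Z^m$. A vector $z\notin p\Z^m$ lies in at most one $\Lambda_v$, and in exactly one if $p\nmid z_0$. So the sets $\cC_v$ partition $\cC$.

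If $\cC_v$ is nonempty, then all the $\ell_\omega(v)$ are nonzero. In this case each $\ell_\omega$ is injective on $\cC_v$. Indeed, $\ell_\omega(z)$ determines $z$ modulo $p$, hence all the values $\ell_{\omega'}(z)\in[1,p-1]$, hence $z$. In particular, $\#\cC_v<p$.

Whenever $\ell_\omega(v)\ne0$, choose a real $\theta_{\omega,v}$ with $\chi(\ell_\omega(v))=\e(\theta_{\omega,v})$. For $z\in\cC_v$ we have $\chi(\ell_\omega(z))=\chi(z_0)\e(\theta_{\omega,v})$, and $\lambda(\ell_\omega(z))$ factors in the same way. Also, $\sum_\omega s_\omega P(\ell_\omega(z))=0$ for every polynomial $P$ of degree at most $r$. Hence the factors involving $\chi(z_0)$, $\lambda(z_0)$ and $\alpha$ cancel in~\eqref{eq:cubes}. On $\cC_v$, the product is a constant of modulus $1$ times $\e(\Phi_v(z))$, where
$$
\Phi_v(z)=\sum_\omega s_\omega\theta_{\omega,v}f(\ell_\omega(z)).
$$
It follows that there are $\kappa\gtrsim1$ and $\cV_1\subseteq\cV$ with $\#\cV_1\ge\kappa p^{m-1}$ such that
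\begin{equation}
\label{eq:bias}
\left|\sum_{z\in\cC_v}\e(\Phi_v(z))\right|\ge\kappa p\qquad(v\in\cV_1).
\end{equation}

\smallskip
\noindent\emph{Step 2: the leading form is nearly rational.}
Let
$$
\Phi_v^*(z)=c\sum_\omega s_\omega\theta_{\omega,v}\ell_\omega(z)^r.
$$
We claim that for $v\in\cV_1$ and nonzero $w\in\Lambda_v$ there is a positive integer $q\lesssim1$ with
\begin{equation}
\label{eq:diag}
\|q\Phi_v^*(w)\|\lesssim(|w|/p)^r.
\end{equation}
Since each $\ell_\omega$ is injective on $\cC_v$, the sets $\cC_v$ and $\cC_v+nw$ differ in $O(n|w|)$ elements for $n\ge1$. Let $H=\fl{c'\kappa p/|w|}$, with a small constant $c'>0$. If $H=0$, the claim is trivial. Otherwise we shift the sum in~\eqref{eq:bias} by $nw$ and average over $1\le n\le H$. This gives some $z$ with
$$
\left|\sum_{n=1}^H\e(\Phi_v(z+nw))\right|\ge\kappa H/2.
$$
The coefficient of $n^r$ in $\Phi_v(z+nw)$ is $\Phi_v^*(w)$, so Lemma~\ref{lem:weyl} yields~\eqref{eq:diag}.

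Put $N=p^{1/m}$. For $0<\tau<1$ there are $O(\tau^mp^{m-1})$ nonzero $z\in\Z^m$ with $|z|<\tau p/N$, and each lies in at most one $\Lambda_v$. For a suitable $\tau\gtrsim1$, at least half of the $v\in\cV_1$ therefore have no such vector in $\Lambda_v$. For these $v$, Minkowski's second theorem provides a basis $w_1,\ldots,w_m$ of $\Lambda_v$ with $|w_i|\lesssim p/N$. By Cramer's rule, the coordinates of any $u\in\Lambda_v$ in this basis are integers of modulus $\lesssim|u|N/p$.

Consider the multilinear form
\begin{align*}
B_v(u_1,\ldots,u_r)&=r!\,c\sum_\omega s_\omega\theta_{\omega,v}\prod_{i=1}^r\ell_\omega(u_i)\\
&=\sum_{S\subseteq\{1,\ldots,r\}}(-1)^{r-\#S}\,\Phi_v^*\Bigl(\sum_{i\in S}u_i\Bigr).
\end{align*}
Apply~\eqref{eq:diag} to the $O(1)$ nonempty sums of at most $r$ basis vectors, repetitions allowed, and multiply the resulting integers. We obtain $q\lesssim1$ such that $\|qB_v(w_{i_1},\ldots,w_{i_r})\|\lesssim N^{-r}$ for all $i_1,\ldots,i_r$. By multilinearity,
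\begin{equation}
\label{eq:multi}
\|qB_v(u_1,\ldots,u_r)\|\lesssim\prod_{i=1}^r\frac{|u_i|}p\qquad(u_1,\ldots,u_r\in\Lambda_v).
\end{equation}
By the pigeonhole principle, one value of $q$ serves for all $v$ in a set $\cV_2\subseteq\cV_1$ with $\#\cV_2\gtrsim p^{m-1}$.

\smallskip
\noindent\emph{Step 3: lowering the degree.}
Let $e_0,\ldots,e_{r+1}$ be the standard basis of $\Z^m$. In~\eqref{eq:multi} take $u_1=z$ and $u_i=pe_{i+1}$ for $2\le i\le r$. Since $\ell_\omega(pe_j)=p\omega_j$ for $j\ge1$, only the four indices in
$$
\Omega=\{\omega~:~\omega_j=1\text{ for }3\le j\le r+1\}
$$
survive. Moreover, $p\theta_{\omega,v}\equiv\theta_{\omega,v}\pmod1$. Hence the linear form
$$
L_v(z)=q\,r!\,c\sum_{\omega\in\Omega}s_\omega\theta_{\omega,v}\ell_\omega(z)
$$
satisfies $\|L_v(z)\|\lesssim|z|/p$ for $v\in\cV_2$ and $z\in\Lambda_v$. We can thus choose $Y$ with $p\lesssim Y\le p/m$ such that
\begin{equation}
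\label{eq:flat}
\|L_v(z)\|\le1/6\qquad(v\in\cV_2,\ z\in\Lambda_v,\ |z|\le Y).
\end{equation}
Note that $L_v$ is defined for all $v$ in the larger set
$$
\cV'=\{v\in\cV~:~\ell_\omega(v)\ne0\text{ for all }\omega\in\Omega\}.
$$

\smallskip
\noindent\emph{Step 4: applying Theorem~\ref{thm:main}.}
The character $\chi_1=\chi^{q\,r!\,c}$ has order $d_1\gtrsim d$. Put $G(x)=\chi_1(x^x)$ for $|x|<p$, and $G(x)=0$ otherwise. Let $G_\omega$ be $G$ or $\overline G$ according as $s_\omega$ is $1$ or $-1$. We estimate in two ways the sum
$$
\Sigma=\sum_{z\in\Z^m}K(z)\prod_{\omega\in\Omega}G_\omega(\ell_\omega(z)),\qquad
K(z)=\prod_{i=0}^{r+1}\max\left\{0,1-\frac{|z_i|}Y\right\}.
$$

On the support of $K$ we have $|\ell_\omega(z)|<p$ for all $\omega$. The terms with $z_0=0$ contribute $O(p^{m-1})$. Every other $z$ in the support lies in exactly one $\Lambda_v$. The product over $\Omega$ vanishes if $v\notin\cV'$. If $v\in\cV'$, it equals $\e(L_v(z))$, because $\sum_{\omega\in\Omega}s_\omega\ell_\omega(z)=0$. Adding the vector $z=0$ to each lattice, we find
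$$
\Sigma=\sum_{v\in\cV'}\ \sum_{z\in\Lambda_v}K(z)\e(L_v(z))+O(p^{m-1}).
$$
Each inner sum is nonnegative, since $K$ is positive definite. Sorting the integer points of $[0,Y/2]^m$ into cosets of $\Lambda_v$ and taking differences, we see that $\Lambda_v$ has at least $(Y/2)^m/p^{m-1}$ vectors with $|z|\le Y/2$. By~\eqref{eq:flat}, the inner sum is therefore $\gtrsim p$ for $v\in\cV_2$. Thus
\begin{equation}
\label{eq:lower}
|\Sigma|+p^{m-1}\gtrsim p^m.
\end{equation}

For the upper bound, fix $z_3,\ldots,z_{r+1}$, which can be done in $O(p^{m-3})$ ways. The factors of $K$ involving $z_0,z_1,z_2$ are averages of linear phases with respect to probability measures. So the sum over $z_0,z_1,z_2$ is an average of sums
$$
\sum_{x_1+x_4=x_2+x_3}G_1(x_1)\overline{G_2(x_2)G_3(x_3)}G_4(x_4),
$$
or of their conjugates, where each $G_j$ is $G$ times a linear phase. Write such a sum as an integral of four Fourier transforms. Bound two of them by Theorem~\ref{thm:main}, using $\min\{d_1,p^{1/2}\}\ge d_1^{1/2}$, and the other two by Parseval's identity. This gives
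$$
\Sigma\ll p^md_1^{-1/5}(\log p)^4.
$$
Comparing with~\eqref{eq:lower}, we get $(\eta/2)^C\le d^{-1/5}(\log p)^4$ for some $C\ge4$ depending only on $r$. The theorem follows with $\delta=1/(5C)$.
\end{proof}

\begin{remark}
Fix a nonconstant $f\in\Z[X]$. With Theorem~\ref{thm:poly} in place of Theorem~\ref{thm:main}, the argument of Section~\ref{sec:ud} gives Corollary~\ref{cor:ud} for $x^{f(x)}$. The error term is $O(p^{1-\delta'})$, where $\delta'>0$ depends only on $\deg f$ and the implied constant depends on $f$.
\end{remark}

The random model suggests that the true error term in Corollary~\ref{cor:asymp} is at most $p^{1/2+o(1)}$, which we are far from proving. Also, our results on $\psi_p$ concern its distribution in the multiplicative group. They do not settle the additive analogue.

\begin{ques}
Is it true that $\sum_{x=1}^{p-1}\e_p(ax^x)=o(p)$ as $p\to\infty$, uniformly in $a\not\equiv0\pmod p$?
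\end{ques}

\begin{thebibliography}{99}

\bibitem{BBS} A. Balog, K. A. Broughan and I. E. Shparlinski, \emph{On the number of solutions of exponential congruences}, Acta Arith. \textbf{148} (2011), 93--103.

\bibitem{Bou} J. Bourgain, \emph{Exponential sum estimates in finite commutative rings and applications}, J. Anal. Math. \textbf{101} (2007), 325--355.

\bibitem{BGK} J. Bourgain, A. A. Glibichuk and S. V. Konyagin, \emph{Estimates for the number of sums and products and for exponential sums in fields of prime order}, J. London Math. Soc. \textbf{73} (2006), 380--398.

\bibitem{Cil} J. Cilleruelo, \emph{Combinatorial problems in finite fields and Sidon sets}, Combinatorica \textbf{32} (2012), 497--511.

\bibitem{CG} J. Cilleruelo and M. Z. Garaev, \emph{The congruence $x^x\equiv\lambda\pmod p$}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2411--2418.

\bibitem{Cro} R. Crocker, \emph{On residues of $n^n$}, Amer. Math. Monthly \textbf{76} (1969), 1028--1029.

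\bibitem{FK} A. T. Felix and P. Kurlberg, \emph{On the fixed points of the map $x\mapsto x^x$ modulo a prime, II}, arXiv:1607.04948.

\bibitem{Gow} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{HB} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, Analytic Number Theory, Vol.~2, Birkh\"auser, Boston, 1996, 451--463.

\bibitem{HBK} D. R. Heath-Brown and S. V. Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Quart. J. Math. \textbf{51} (2000), 221--235.

\bibitem{HM} J. Holden and P. Moree, \emph{Some heuristics and results for small cycles of the discrete logarithm}, Math. Comp. \textbf{75} (2006), 419--449.

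\bibitem{KLS} P. Kurlberg, F. Luca and I. E. Shparlinski, \emph{On the fixed points of the map $x\mapsto x^x$ modulo a prime}, arXiv:1402.4464.

\bibitem{Lew} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{MOV} A. J. Menezes, P. C. van Oorschot and S. A. Vanstone, \emph{Handbook of Applied Cryptography}, CRC Press, Boca Raton, 1997.

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{Shp} I. E. Shparlinski, \emph{On the uniformity of distribution of the ElGamal signature}, Appl. Algebra Engrg. Comm. Comput. \textbf{13} (2002), 9--16.

\bibitem{Yu} H.-H. H. Yu, \emph{Two proofs and a tight Szemer\'edi--Trotter theorem}, arXiv:2610.10649.

\end{thebibliography}

\end{document}
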